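\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\usepackage[shortlabels]{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OFB}{\mathit{OFB}}
\newcommand{\FB}{\mathit{FB}}
\newcommand{\bs}{\textmd{-}}
\newcommand{\Thin}{\mathrm{Thin}}
\newcommand{\Clear}{\mathrm{Clear}}

\begin{document}
\title{Asymptotically Optimal Online Functional Batch Codes and the Number of Writes of the Hamming WOM Code}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \textit{functional $k$-batch code} stores linear combinations of $s$ bits on $n$ servers so that any $k$ requested linear combinations can be read from disjoint sets of servers. The code is \textit{online} if each request can be answered before the next one is revealed. Online codes are the same objects as linear \textit{write-once memory (WOM)} codes. The simplex code, of length $2^s-1$, was recently shown to serve any $2^{s-1}$ requests that are known in advance. The number of requests it serves online is the number of writes of the Hamming WOM code, which results from the 1980s place between $\frac{5}{16}2^s$ and $\frac12 2^s$. This paper proves that this number is $(\frac{11}{24}+o(1))2^s$ and that no linear code of the same length is asymptotically better. With recovery sets of size at most two the answer is $(\frac38+o(1))2^s$. The minimum length of an online code is also determined asymptotically for $k\sim\kappa2^s$ with $0<\kappa<\frac{11}{24}$, and for all growing $k$ away from the scales $2^{s/h}$, $h=1,2,\dots$.
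\end{abstract}

\section{Introduction}

Ishai et al.~\cite{Ishai} introduced \textit{batch codes} in order to spread simultaneous read requests over many servers. In the most studied version, each of $n$ servers holds one coded bit, and $k$ users, each asking for one of $s$ information bits, must be assigned disjoint sets of servers. Zhang, Etzion, and Yaakobi~\cite{Zhang} allowed the users to ask for arbitrary linear combinations of the information bits. The resulting codes are the \textit{functional $k$-batch codes}.

The central example is the \textit{simplex code}, which stores each of the $2^s-1$ nonzero linear combinations once. It cannot serve more than $2^{s-1}$ equal requests, and the conjecture of~\cite{Zhang} was that it serves every list of this size. Yohananov and Yaakobi~\cite{YY} reached $\lfloor\frac56 2^{s-1}\rfloor-s$ requests by rearranging recovery sets along alternating paths. It was later observed in~\cite{KRS} that a rainbow matching theorem from~\cite{CPS} gives $(1-o(1))2^{s-1}$ requests, and the conjecture has now been proved~\cite{Zab,EZ}. All these results are \textit{offline}: no recovery set is final until the whole list is known.

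This paper treats the \textit{online} problem, in which each recovery set is fixed before the next request arrives. For requests of single information bits this model is studied in~\cite{DHRST}. For linear combinations it is much older than batch codes. A \textit{write-once memory (WOM)}~\cite{Rivest} consists of cells that can be changed from $0$ to $1$ but never back. In the coset coding scheme of Cohen, Godlewski, and Merkx~\cite{Cohen}, the stored message is a linear function of the cells, and rewriting the message amounts to serving one request online. The simplex code then becomes the \textit{Hamming WOM code}. Let $W(s)$ be the number of writes that it guarantees. The linear scheme of Rivest and Shamir~\cite{Rivest} gives $W(s)\geq 2^{s-2}+1$. This was improved in~\cite{Cohen}, and then by Godlewski~\cite{Godlewski} to $\frac5{16}2^s+1$. Godlewski's bound was also the starting point for the offline results in~\cite{Zhang,YY}. We are not aware of a later improvement of its constant $\frac5{16}$, or of the constant $\frac12$ in the trivial upper bound.

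We close this gap by proving that
$$W(s)=\Big(\frac{11}{24}+o(1)\Big)2^s .$$
Thus, not knowing the future costs asymptotically one twelfth of the offline optimum. In particular, for large $s$ the simplex code serves more requests online than were served offline in~\cite{YY}. We also find the asymptotically best online code of each length $\alpha2^s$, $0<\alpha\leq1$, and the minimum length of online codes in most other ranges of $k$.

The upper bound comes from an adversary who uses only two distinct requests. The main work is to show that no adversary does substantially better. The decoder has to ensure that, for every vector $u\neq0$ at once, at most about $2^s/4$ unused servers $x$ have lost their partner $x+u$. It does so by maintaining the span $H$ of the frequent requests and by reserving pairs in whole cosets of $H$ at a time. The remaining requests are served from random subsets of the servers.

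Section~\ref{sec:defs} gives the definitions and states the results. Section~\ref{sec:upper} proves the upper bounds. Section~\ref{sec:main} contains the main construction, for the simplex code and its random subsets. Section~\ref{sec:sparse} treats the other ranges of $k$, and Section~\ref{sec:conc} lists the cases that remain open.

\section{Definitions}\label{sec:defs}

Throughout the paper $V=\F_2^s$, $N=2^s$, and logarithms are in base~$2$. The notation $o(\cdot)$ refers to $s\to\infty$ unless stated otherwise.

\begin{definition}
A code of length $n$ and dimension $s$ is given by a binary $s\times n$ matrix $G$, whose columns are called \textbf{servers}. A \textbf{request} is a nonzero vector $v\in V$, and a \textbf{recovery set} for $v$ is a set of servers with sum $v$. The code is a \textbf{functional $k$-batch code} if every sequence $v_1,\dots,v_k$ of requests has pairwise disjoint recovery sets $R_1,\dots,R_k$. It is an \textbf{online functional $k$-batch code}, or an $\OFB\bs(n,s,k)$ code, if these sets can be chosen so that $R_i$ depends only on $v_1,\dots,v_i$.
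\end{definition}

The decoder in this definition is deterministic and must succeed on every sequence. Zero columns are allowed for convenience. They can always be deleted from the code and from the recovery sets.

\begin{definition}
The least length of a functional $k$-batch code of dimension $s$ is $\FB(s,k)$, and that of an online one is $\OFB(s,k)$. The largest $k$ for which the simplex code is an $\OFB\bs(2^s-1,s,k)$ code is $W(s)$. The largest such $k$ with recovery sets of size at most two is $W_2(s)$.
\end{definition}

The \textit{linear WOM code} with matrix $G$ represents the message $Gy$ by the cell state $y\in\F_2^n$, starting from $y=0$. To add $v$ to the message, one has to program a set of unused cells whose columns sum to $v$. Hence a linear WOM code that guarantees $k$ writes is an $\OFB\bs(n,s,k)$ code. The converse also holds, although a WOM encoder sees only the present state. Indeed, the encoder can always choose a recovery set that maximizes the number of requests that the remaining servers can serve online.

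\begin{example}
Let $s=3$. Offline, the simplex code serves $e_1,e_1,e_1,e_2$ by the sets
$$\{e_1\},\ \{e_3,e_1+e_3\},\ \{e_2+e_3,e_1+e_2+e_3\},\ \{e_2\}.$$
Online, three requests for $e_1$ use at least five servers. The remaining servers do not span $V$, so some fourth request cannot be served.
\end{example}

The following theorem collects earlier results for comparison. None of them is used in our proofs.

\begin{theorem}\label{thm:known}
For $s\geq4$ the following hold.
\begin{enumerate}[(a)]
\item $W(s)\geq2^{s-2}+2$~\cite{Cohen}.
\item $W(s)\geq2^{s-2}+2^{s-4}+1$~\cite{Godlewski}.
\item $\FB(s,\lfloor\frac56 2^{s-1}\rfloor-s)\leq2^s-1$~\cite{YY}.
\item $\FB(s,2^{s-1})=2^s-1$, and the simplex code attains this with recovery sets of size at most two~\cite{Zab,EZ}.
\end{enumerate}
\end{theorem}

Our results are as follows.

\begin{theorem}\label{thm:results}
Let $s\to\infty$ and $k=k(s)$.
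\begin{enumerate}[(a)]
\item $(\frac{11}{24}-o(1))2^s\leq W(s)\leq\frac{11}{24}2^s+\frac12$. The lower bound is attained with recovery sets of size at most three.
\item $(\frac38-o(1))2^s\leq W_2(s)\leq\frac38 2^s+\frac12$.
\item If $k/2^s\to\kappa$, then
$$\frac{\OFB(s,k)}{2^s}\to
\begin{cases}
\sqrt{1+6\kappa}-1, & 0<\kappa\leq\frac5{24},\\[2pt]
2\kappa+\frac1{12}, & \frac5{24}\leq\kappa<\frac{11}{24}.
\end{cases}$$
\item If $h\geq1$ is a fixed integer, $k^h/2^s\to\infty$, and $k^{h-1}/2^s\to0$, then $\OFB(s,k)=(h+1+o(1))k$.
\item If $k\to\infty$ and $\log k=o(s)$, then $\OFB(s,k)=(1+o(1))ks/\log k$.
\end{enumerate}
\end{theorem}

Part (a) is the main result. It raises the constant $\frac5{16}$ of Theorem~\ref{thm:known}(b) to its true value. Part (b) shows that recovery sets of size three are needed online, in contrast with Theorem~\ref{thm:known}(d). Parts (c)--(e) give the least number of cells of a linear WOM code that writes $s$ bits $k$ times.

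Two functions of $\alpha>0$ govern parts (a)--(c):
$$\beta(\alpha)=\max_{0\leq p\leq\alpha}p(1-p),\qquad \tau(\alpha)=\frac\alpha2-\frac{\beta(\alpha)}6 .$$
Thus $\tau(\alpha)=\frac\alpha3+\frac{\alpha^2}6$ for $\alpha\leq\frac12$, and $\tau(\alpha)=\frac\alpha2-\frac1{24}$ for $\alpha\geq\frac12$. If $\beta(\alpha)N$ out of $\alpha N$ servers are used in triples and the rest in pairs, then $\tau(\alpha)N$ requests are served.

\begin{definition}\label{def:uniform}
For $Y\subseteq V$ and $u\in V$ let
$$p(Y)=\frac{|Y|}N,\qquad c_u(Y)=\frac{|Y\cap(Y+u)|}N .$$
For a subspace $H$, the set $Y$ is \textbf{$(H,\eta)$-uniform} if $|c_u(Y)-p(Y)^2|\leq\eta$ for all $u\notin H$.
\end{definition}

Note that $c_0(Y)=p(Y)$. For $u\neq0$ the set $Y$ contains exactly $c_u(Y)N/2$ pairs with sum $u$, and they are disjoint. Table~\ref{tab} lists the main notation.

\begin{table}[!h]
\caption{Notation}\label{tab}
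\centering
\begin{tabular}{lll}
\hline
Symbol & Meaning & Defined in\\
\hline
$p(Y),c_u(Y)$ & Density and pair density of $Y$ & Def.~\ref{def:uniform}\\
$\sigma,H_\sigma$ & A schedule and its last subspace & Def.~\ref{def:schedule}\\
$A_\sigma$ & The reservoir after $\sigma$ & Def.~\ref{def:schedule}\\
$B_\sigma$ & The servers released last by $\sigma$ & Def.~\ref{def:schedule}\\
$\pi_v$ & A distribution on recovery sets for $v$ & Def.~\ref{def:adm}\\
$z_i(x)$ & The weight of $x$ after $i$ requests & Alg.~\ref{alg:round}\\
\hline
\end{tabular}
\end{table}

\section{Upper Bounds on the Number of Requests}\label{sec:upper}

In this section $s\geq2$. We first bound the number of equal requests that a given collection of servers can serve.

\begin{lemma}\label{lem:equal}
Consider any $m$ servers. Some request has at most
$$f(m)=\frac m3+\frac{m(m+3)}{6(N-1)}$$
pairwise disjoint recovery sets among them. Moreover, some request has at most $\frac{m(m+1)}{2(N-1)}$ recovery sets of size at most two among them.
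\end{lemma}

\begin{IEEEproof}
Let $a_v$ and $b_v$ be the numbers of recovery sets for $v$ of size one and two. Summing over the $N-1$ requests gives $\sum_va_v\leq m$ and $\sum_vb_v\leq\binom m2$. The second statement follows by averaging. Any $t$ disjoint recovery sets for $v$ contain at least $3t-2a_v-b_v$ servers, so $3t\leq m+2a_v+b_v$. The average of $2a_v+b_v$ is at most $\frac{m(m+3)}{2(N-1)}$, which gives the first statement.
\end{IEEEproof}

\begin{theorem}\label{thm:upper}
Every $\OFB\bs(n,s,k)$ code with $n\leq2N$ satisfies $k\leq\tau(n/N)N+O(1)$. Furthermore, $W(s)\leq\frac{11}{24}N+\frac12$ and $W_2(s)\leq\frac38N+\frac12$.
\end{theorem}

\begin{IEEEproof}
If $n\leq N/2$, then $k\leq f(n)=\tau(n/N)N+O(1)$. Let $n>N/2$, and choose a request $u$ that occurs $a\leq n/(N-1)$ times as a column. The adversary first asks for $u$ exactly
$$t=\Big\lceil\frac{n+a-N/2}2\Big\rceil$$
times. If all these requests are served, they use at least $2t-a$ servers, so at most $N/2$ servers remain. The adversary then repeats the request that Lemma~\ref{lem:equal} provides for the remaining servers. Since $f$ is increasing and $N\geq4$,
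$$k\leq t+f(N/2)=t+\frac N6+\frac{N(N+6)}{24(N-1)}\leq t+\frac{5N}{24}+\frac12 .$$
This is $\frac n2-\frac N{24}+O(1)$. For the simplex code we have $a=1$ and $t=N/4$, which gives the bound on $W(s)$. With recovery sets of size at most two, the second stage lasts for at most $\frac{N(N+2)}{8(N-1)}\leq\frac N8+\frac12$ requests, which gives the bound on $W_2(s)$.
\end{IEEEproof}

\section{A Construction of $\OFB\bs(2^s-1,s,(\frac{11}{24}-o(1))2^s)$ Codes}\label{sec:main}

Fix $0<\alpha\leq1$ and write $\beta=\beta(\alpha)$. The code in this section is a subset of $V$ of density about $\alpha$. For $\alpha=1$ it is $V$ itself, that is, the simplex code with an added zero column.

The decoder keeps its uncommitted servers in a \textit{reservoir} and releases them in small portions. We first describe how the portions are chosen. We then present two algorithms. The first one uses up a uniform set almost completely, and the second one is the decoder itself.

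\subsection{The Reservoir}

If the reservoir is $A$, then $p(A)-c_u(A)$ is the density of its servers that cannot take part in a pair with sum $u$. We have to keep this quantity below about $\beta$ for all $u\neq0$. The next example shows the difficulty.

\begin{example}
Suppose that $A$ contains the four distinct vectors $x$, $x+w$, $x+u$, $x+u+w$. Serving $w$ by $\{x,x+w\}$ leaves two servers without a partner for $u$. If both pairs with sum $w$ are taken out together, no server loses its partner for $u$.
\end{example}

We therefore take out all the pairs with sum $w$ in a coset at once. Fix $0<\theta\leq\eps<1$ and positive integers $d,J$.

\begin{definition}\label{def:schedule}
We use two random operations on a set $A\subseteq V$.
\begin{itemize}
\item $\Thin$ removes each element of $A$ independently with probability $\eps$.
\item $\Clear(H,w)$ is defined for a subspace $H$ of dimension at most $d$ and $w\in H\setminus\{0\}$. It marks each coset of $H$ independently with probability $\theta$, and removes all pairs $\{x,x+w\}\subseteq A$ that lie in marked cosets.
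\end{itemize}
A \textbf{schedule} $\sigma$ is a sequence of at most $J$ operations in which each subspace contains the earlier ones. Let $H_\sigma$ be its last subspace, or $\{0\}$ if there is none.

The set $A_\emptyset$ contains each vector of $V$ independently with probability $\alpha$, and $B_\emptyset=\emptyset$. If $\sigma'$ is $\sigma$ followed by one operation, then $A_{\sigma'}$ is obtained by applying this operation to $A_\sigma$ with fresh randomness, and $B_{\sigma'}=A_\sigma\setminus A_{\sigma'}$.
\end{definition}

\begin{claim}\label{cl:indep}
The distribution of $(A_\sigma,B_\sigma)$ is invariant under translations, and its restrictions to the different cosets of $H_\sigma$ are mutually independent.
\end{claim}

\begin{IEEEproof}
Both properties hold for the empty schedule, and both operations respect translations. The operation $\Thin$ acts independently on single vectors. Before an operation $\Clear(H,w)$, the restrictions to the cosets of $H$ are independent, because $H$ contains the previous subspace. Since $w\in H$, the operation acts on each of these cosets separately.
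\end{IEEEproof}

Let $p_\sigma=\Pr[0\in A_\sigma]$ and $c_\sigma(u)=\Pr[0,u\in A_\sigma]$. By Claim~\ref{cl:indep}, these are the expectations of $p(A_\sigma)$ and $c_u(A_\sigma)$. The next lemma is the key to the construction. We need it only for $\lambda=1$, but the other values of $\lambda$ allow the induction to pass through $\Thin$.

\begin{lemma}\label{lem:invariant}
For every schedule $\sigma$, every $u\neq0$, and every $\lambda\in[0,1]$,
\begin{equation}\label{eq:inv}
\lambda p_\sigma-\lambda^2c_\sigma(u)\leq\beta .
\end{equation}
\end{lemma}

\begin{IEEEproof}
If $u\notin H_\sigma$, then $c_\sigma(u)=p_\sigma^2$ by Claim~\ref{cl:indep}. The left side of~\eqref{eq:inv} is then $\lambda p_\sigma(1-\lambda p_\sigma)$, which is at most $\beta$ because $\lambda p_\sigma\leq\alpha$. This covers the empty schedule entirely.

Now assume the lemma for $\sigma$, let $\sigma'$ be $\sigma$ followed by one operation, and let $u\in H_{\sigma'}\setminus\{0\}$.

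\textbf{Case 1:} The operation is $\Thin$. Then $p_{\sigma'}=(1-\eps)p_\sigma$ and $c_{\sigma'}(u)=(1-\eps)^2c_\sigma(u)$. The required inequality is~\eqref{eq:inv} for $\sigma$ with $(1-\eps)\lambda$ in place of $\lambda$.

\textbf{Case 2:} The operation is $\Clear(H,w)$. Let $S=\{x\in A_\sigma: x+w\notin A_\sigma\}$. By~\eqref{eq:inv} for $\sigma$, $w$, and $\lambda=1$,
$$\Pr[0\in S]=p_\sigma-c_\sigma(w)\leq\beta .$$
Both $0$ and $u$ lie in the coset $H$. On this coset $A_{\sigma'}$ equals $S$ if the coset is marked and $A_\sigma$ otherwise. The mark is independent of $A_\sigma$, so
\begin{align*}
\lambda p_{\sigma'}-\lambda^2c_{\sigma'}(u)={}&(1-\theta)\big(\lambda p_\sigma-\lambda^2c_\sigma(u)\big)\\
&+\theta\big(\lambda\Pr[0\in S]-\lambda^2\Pr[0,u\in S]\big).
\end{align*}
The right side is at most $(1-\theta)\beta+\theta\beta=\beta$.
\end{IEEEproof}

The schedule that is actually used will depend on the requests. We now fix one outcome that is good for all schedules together.

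\begin{lemma}\label{lem:family}
Fix $\alpha,\eps,\theta,d,J$ and $\eta>0$. With probability $1-o(1)$ the following hold.
\begin{enumerate}[(a)]
\item $|p(A_\emptyset)-\alpha|\leq\eps$.
\item For every schedule $\sigma$, both $A_\sigma$ and $B_\sigma$ are $(H_\sigma,\eta)$-uniform.
\item Let the schedule $\sigma'$ be $\sigma$ followed by one operation, and let $p(A_\sigma)>\beta+\eps$. Then $\eps^2/2\leq p(B_{\sigma'})\leq2\eps$ if the operation is $\Thin$, and $\theta\eps/2\leq p(B_{\sigma'})\leq2\theta$ otherwise.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $\xi=\min\{\eta/3,\theta\eps/4\}$. Fix $\sigma$, a set $X\in\{A_\sigma,B_\sigma\}$, and $u\in V$. The number $c_u(X)$ is the average of $|X\cap(X+u)\cap C|/|C|$ over the cosets $C$ of $H_\sigma+\langle u\rangle$. There are at least $N/2^{d+1}$ such cosets, and by Claim~\ref{cl:indep} their contributions are independent. Hoeffding's inequality gives
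$$\Pr\big[|c_u(X)-\E c_u(X)|>\xi\big]\leq2\exp(-\xi^2N/2^d).$$
There are at most $N^{d+1}+1$ operations, so the number of schedules is polynomial in $N$. Hence, with probability $1-o(1)$, all the numbers $c_u(X)$, including $c_0(X)=p(X)$, are within $\xi$ of their expectations. Assume that this is the case.

Part (a) is immediate. For $u\notin H_\sigma$, Claim~\ref{cl:indep} gives $\E c_u(X)=(\E p(X))^2$. Thus $|c_u(X)-p(X)^2|\leq3\xi\leq\eta$, which is (b).

In (c) we have $p_\sigma\geq\beta+\eps-\xi$. For $\Thin$, the expectation of $p(B_{\sigma'})$ is $\eps p_\sigma$, which lies between $\eps(\eps-\xi)$ and $\eps$. For $\Clear(H,w)$ it is $\theta c_\sigma(w)$. Lemma~\ref{lem:invariant} gives $c_\sigma(w)\geq p_\sigma-\beta$, so this expectation lies between $\theta(\eps-\xi)$ and $\theta$. Part (c) follows because $2\xi\leq\theta\eps/2\leq\eps^2/2$.
\end{IEEEproof}

\subsection{The First Algorithm}

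The first algorithm turns fractional recovery sets into disjoint ones online. It is an online counterpart of the Frankl--R\"odl--Pippenger theorem in the fractional form of Kahn~\cite{Kahn}. The rescaling of probabilities and its martingale analysis follow an idea used by Blikstad et al.~\cite{BSVW1,BSVW2} for online edge coloring. We give a full proof of the form that we need.

\begin{definition}\label{def:adm}
Let $Y$ be a set of $m$ servers and $\mathcal U$ a set of requests. For each $v\in\mathcal U$ let $\pi_v$ be a probability distribution on the recovery sets for $v$ of size $r$ in $Y$. Write $\pi_v(x)$ for the probability that the random set contains the server $x$, and $\pi_v(x,y)$ for the probability that it contains both $x$ and $y$. A sequence $v_1,\dots,v_t\in\mathcal U$ with $t\leq m$ is \textbf{$(\gamma,\delta)$-admissible} if
\begin{align}
\sum_{i\leq t}\pi_{v_i}(x)&\leq1-\gamma&&\text{for all but at most $\delta m$ servers $x$},\label{eq:A1}\\
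\sum_{i\leq t}\pi_{v_i}(x,y)&\leq\delta&&\text{for all $x\neq y$}.\label{eq:A2}
\end{align}
\end{definition}

Every prefix of an admissible sequence is admissible.

\begin{lemma}\label{lem:round}
For all $r\geq2$, $D\geq1$, and $0<\gamma\leq\frac12$ there are $\delta>0$ and $m_0$ with the following property. Suppose that $m\geq m_0$, that $|\mathcal U|\leq e^{\sqrt m}$, and that $\pi_v(x)\leq D/m$ for all $v$ and $x$. Then some deterministic online decoder serves every $(\gamma,\delta)$-admissible sequence by disjoint recovery sets of size $r$ in $Y$.
\end{lemma}

The rest of this subsection proves the lemma. The constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $r,D,\gamma$. We take $\delta$ small in terms of these constants, and then $m\geq1/\delta$ large.

We start with the randomized Algorithm~\ref{alg:round}. It keeps a weight $z_i(x)$ for every server, and we write $z_i(T)=\prod_{x\in T}z_i(x)$. Let $L=4/\gamma$. A server is called \textit{frozen} if its weight exceeds $L$.

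\begin{algorithm}[h]
\caption{\emph{Round}$(Y,\pi)$}\label{alg:round}
\begin{algorithmic}[1]
\State $z_0(x)\gets1$ for all $x\in Y$
\For{each request $v_i$, $i=1,2,\dots$}
\State $\mathcal R\gets$ the $r$-subsets of $Y$ with no frozen server
\State $Z_i\gets\sum_{R\in\mathcal R}\pi_{v_i}(R)z_{i-1}(R)$
\If{$Z_i<1-\gamma/4$}
\State Stop with failure
\EndIf
\State Choose $R_i=R\in\mathcal R$ with probability $\pi_{v_i}(R)z_{i-1}(R)/Z_i$
\State $q_i(x)\gets$ the probability of $x\in R_i$ in this choice
\State $z_i(x)\gets0$ for $x\in R_i$
\State $z_i(x)\gets z_{i-1}(x)/(1-q_i(x))$ for $x\notin R_i$
\EndFor
\end{algorithmic}
\end{algorithm}

A used server has weight zero, so the sets $R_i$ are disjoint. In a step that does not fail we have $Z_i\geq\frac12$. Hence, given the past,
\begin{equation}\label{eq:q}
q_i(x)\leq\frac{2L^rD}m\leq\frac12,\qquad \Pr[x,y\in R_i]\leq2L^r\pi_{v_i}(x,y).
\end{equation}
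A frozen server has $q_i(x)=0$ and keeps its weight. Therefore all weights are at most $2L$. Since $\sum_xq_i(x)=r$, we also have
\begin{equation}\label{eq:change}
\sum_x|z_i(x)-z_{i-1}(x)|\leq3rL .
\end{equation}

Fix a deterministic adversary who chooses each request after seeing the earlier recovery sets, and who keeps the sequence admissible. If the adversary stops or the algorithm fails, the weights are kept unchanged up to time $m$.

\begin{claim}\label{cl:mart}
Fix $0\leq i,j\leq m$. Fix numbers $b(T,T')\geq0$, indexed by pairs of disjoint subsets of $Y$ of size at most $r$. Assume that their sum is $O(1)$ and that, for each $y$, the sum of those with $y\in T\cup T'$ is $O(1/m)$. Then, with probability at least $1-2e^{-\Omega(\delta^2m)}$,
$$\sum b(T,T')z_i(T)z_j(T')=\sum b(T,T')+O(\delta).$$
\end{claim}

\begin{IEEEproof}
For $0\leq\ell\leq m$ let
$$X_\ell=\sum b(T,T')\,z_{\min(\ell,i)}(T)\,z_{\min(\ell,j)}(T').$$
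We have to bound $X_m-X_0$. The weights are bounded, so~\eqref{eq:change} and the assumption on $b$ give $|X_\ell-X_{\ell-1}|=O(1/m)$.

Consider one term in a step $\ell$ that is carried out. The factors that are updated form a product $z_{\ell-1}(U)$, where $U$ is one of $T\cup T'$, $T$, $T'$, $\emptyset$. The other factors are bounded and already determined. Given the past,
$$\E z_\ell(U)=z_{\ell-1}(U)\,\frac{\Pr[R_\ell\cap U=\emptyset]}{\prod_{x\in U}(1-q_\ell(x))}.$$
By~\eqref{eq:q}, the denominator is $1-\sum_{x\in U}q_\ell(x)+O(m^{-2})$ and is bounded away from zero. By~\eqref{eq:q} and the Bonferroni inequalities, the numerator differs from $1-\sum_{x\in U}q_\ell(x)$ by $O(\sum_{x\neq y\in U}\pi_{v_\ell}(x,y))$. Thus the conditional expected change of the term is
$$b(T,T')\cdot O\Big(m^{-2}+\sum_{x\neq y\in T\cup T'}\pi_{v_\ell}(x,y)\Big).$$
Sum this over all steps and all terms. By~\eqref{eq:A2}, in every run the conditional expected changes of $X_\ell$ add up to $O(1/m+\delta)=O(\delta)$. After they are subtracted, we are left with a martingale with $m$ increments of size $O(1/m)$. By Azuma's inequality it moves by more than $\delta$ with probability at most $2e^{-\Omega(\delta^2m)}$.
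\end{IEEEproof}

For $v,w\in\mathcal U$ define
\begin{align*}
g_{v,i}(x)&=\sum_{R\ni x}\pi_v(R)z_i(R\setminus\{x\}),\\
\Delta(v,w)&=\sum_{x\neq y}\pi_v(x,y)\pi_w(x,y).
\end{align*}
Note that $g_{v,0}(x)=\pi_v(x)$.

\begin{claim}\label{cl:stats}
With probability tending to $1$ as $m\to\infty$, for all $v,w\in\mathcal U$ and $0\leq i,j\leq m$,
\begin{equation}\label{eq:S1}
\sum_R\pi_v(R)z_i(R)=1+O(\delta)
\end{equation}
and
\begin{multline}\label{eq:S2}
\sum_xg_{v,i}(x)g_{w,j}(x)\\=\sum_x\pi_v(x)\pi_w(x)+O\Big(\frac\delta m+\Delta(v,w)\Big).
\end{multline}
\end{claim}

\begin{IEEEproof}
For~\eqref{eq:S1}, apply Claim~\ref{cl:mart} with $b(R,\emptyset)=\pi_v(R)$ and all other coefficients zero. For~\eqref{eq:S2}, expand both sums over the triples $(x,R,R')$ with $x\in R\cap R'$. The triples with $|R\cap R'|\geq2$ contribute $O(\Delta(v,w))$ to each sum. For the other triples, apply Claim~\ref{cl:mart} with
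$$b(T,T')=m\sum_{x\notin T\cup T'}\pi_v(T\cup\{x\})\,\pi_w(T'\cup\{x\})$$
for disjoint sets $T,T'$ of size $r-1$, and divide by $m$. These coefficients have sum at most $m\sum_x\pi_v(x)\pi_w(x)\leq Dr$. Those with $y\in T$ have sum at most
$$m\sum_{x\neq y}\pi_v(x,y)\pi_w(x)\leq Dr\,\pi_v(y)\leq D^2r/m,$$
and the same holds for $y\in T'$. We have used Claim~\ref{cl:mart} at most $2(m+1)^2e^{2\sqrt m}$ times, so a union bound completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:round}]
Assume~\eqref{eq:S1} and~\eqref{eq:S2}. Suppose that $t$ requests have been served and that another one arrives. We show that step $t+1$ does not fail. Let
$$\mu(x)=\sum_{i\leq t}g_{v_i,0}(x),\qquad\tilde\mu(x)=\sum_{i\leq t}g_{v_i,i-1}(x).$$
Expand $\sum_x(\tilde\mu(x)-\mu(x))^2$ and apply~\eqref{eq:S2} to the four products that belong to each pair $i,j\leq t$. The main terms cancel. By~\eqref{eq:A2},
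$$\sum_{i,j\leq t}\Delta(v_i,v_j)=\sum_{x\neq y}\Big(\sum_{i\leq t}\pi_{v_i}(x,y)\Big)^2\leq\delta r^2t .$$
Hence $\sum_x(\tilde\mu(x)-\mu(x))^2=O(\delta m)$. Together with~\eqref{eq:A1}, this shows that all but $O(\delta m)$ servers satisfy $\tilde\mu(x)\leq1-\gamma/2$.

Such a server is not frozen. This is clear if it has been used. Otherwise, for each $i\leq t$,
$$\frac1{z_{i-1}(x)}-\frac1{z_i(x)}=\frac{q_i(x)}{z_{i-1}(x)}\leq\frac{g_{v_i,i-1}(x)}{1-\gamma/4},$$
and summing over $i$ gives
$$\frac1{z_t(x)}\geq1-\frac{1-\gamma/2}{1-\gamma/4}\geq\frac\gamma4=\frac1L .$$
So only $O(\delta m)$ servers are frozen. The sets that contain a given server contribute at most $(2L)^rD/m$ to the sum in~\eqref{eq:S1}. Therefore $Z_{t+1}\geq1-O(\delta)\geq1-\gamma/4$, provided that $\delta$ is small enough.

Thus Algorithm~\ref{alg:round} succeeds with positive probability against every deterministic adversary. The randomness is removed by the standard argument of~\cite{BBKTW}. The adversary and the decoder play a finite game of perfect information, so one of them has a deterministic winning strategy. A winning strategy for the adversary would defeat Algorithm~\ref{alg:round} with probability one. Hence the decoder has a winning strategy.
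\end{IEEEproof}

\subsection{Recovery Sets in Uniform Sets}

We apply Lemma~\ref{lem:round} in two ways. Pairs use up a uniform set when the requests are spread out, and triples do so for arbitrary requests.

\begin{lemma}\label{lem:uniform}
Let $0<\rho,\eps<1$. For every sufficiently small $\eta>0$ the following holds for all large $s$. Let $Y\subseteq V$ be $(K,\eta)$-uniform, with $p(Y)\geq\rho$ and $|K|\leq\eta N$.
\begin{enumerate}[(a)]
\item Using pairs, $Y$ serves online every sequence of at most $(1-\eps)|Y|/2$ requests outside $K$ that has at most $\eta N$ terms in each coset of $K$.
\item Using triples, $Y$ serves online every sequence of at most $(1-\eps)|Y|/3$ requests.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $p=p(Y)$ and $m=pN$. Put $D=6/\rho^2$ and $\gamma=\eps/2$, and let $\delta$ be the smaller of the values that Lemma~\ref{lem:round} gives for $r=2$ and $r=3$. For large $s$ we have $m\geq m_0$, $N\leq e^{\sqrt m}$, and $\eta N\geq1$. It remains to define distributions with $\pi_v(x)\leq D/m$ for which the stated sequences are admissible. In this proof the constants in $O(\cdot)$ depend only on $\rho$.

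(a) For $v\notin K$ let $\pi_v$ be uniform on the pairs in $Y$ with sum $v$. For $x\in Y$,
$$\pi_v(x)=(1+O(\eta))\frac{2\cdot\mathbf 1_Y(x+v)}{p^2N}\leq\frac Dm .$$
A pair $\{x,y\}$ is used only by the request $x+y$, which occurs at most $\eta N$ times. Hence the sum in~\eqref{eq:A2} is $O(\eta)$.

Let $F(x)=\frac1N\sum_{i\leq t}(\mathbf 1_Y(x+v_i)-p)$. At most $t\eta N$ pairs $(i,j)$ satisfy $v_i+v_j\in K$, so
$$\frac1N\sum_{x\in V}F(x)^2=\frac1{N^2}\sum_{i,j\leq t}\big(c_{v_i+v_j}(Y)-p^2\big)\leq2\eta .$$
Thus $F(x)\leq\eta^{1/3}$ for all but at most $2\eta^{1/3}N$ vectors $x$. Whenever $x\in Y$ satisfies this inequality,
$$\sum_{i\leq t}\pi_{v_i}(x)\leq(1+O(\eta))\Big(\frac{2t}{m}+\frac{2\eta^{1/3}}{p^2}\Big)\leq1-\eps+O(\eta^{1/3}).$$
For small $\eta$, both~\eqref{eq:A1} and~\eqref{eq:A2} follow.

(b) Let $\pi_v$ be uniform on the $3$-subsets of $Y$ with sum $v$, and let $n_v(x)$ of these subsets contain $x\in Y$. If $x\notin v+K$, then $n_v(x)$ is $c_{x+v}(Y)N/2$ or one less, and so it equals $(1+O(\eta))p^2N/2$. For the at most $\eta N$ other servers, $n_v(x)\leq N/2$. Consequently $\sum_xn_v(x)=(1+O(\eta))p^3N^2/2$. It follows that $\pi_v(x)\leq D/m$ for all $x$, and that
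$$\pi_v(x)=(1+O(\eta))\,3/m\qquad\text{for }x\in Y\setminus(v+K).$$
Two servers lie in at most one triple with sum $v$. Hence $\pi_v(x,y)=O(N^{-2})$, and the sum in~\eqref{eq:A2} is $O(1/N)$.

The terms $\pi_{v_i}(x)$ with $x\in v_i+K$, summed over all $i$ and $x$, total at most $t\eta ND/m=O(\eta N)$. So they contribute more than $\sqrt\eta$ to the sum in~\eqref{eq:A1} for only $O(\sqrt\eta N)$ servers. For every other server this sum is at most $(1+O(\eta))(1-\eps)+\sqrt\eta$. Again the sequence is admissible when $\eta$ is small.
\end{IEEEproof}

\subsection{The Second Algorithm}

The constants are chosen in the following order. Let $0<\eps<\beta/10$ and $\rho=\eps^2/2$. Let $\eta$ be a negative integer power of two that is small enough for Lemma~\ref{lem:uniform}. Finally, put
$$d=1/\eta,\qquad\theta=\eps2^{-d},\qquad J=\lceil2/(\theta\eps)\rceil+1 .$$
Let $s$ be large, so that in particular $\eta N$ is an integer and $2^d\leq\eta N$. Fix sets $A_\sigma,B_\sigma$ that satisfy Lemma~\ref{lem:family}. The code is $A_\emptyset$, and no randomness is used from now on.

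The decoder is Algorithm~\ref{alg:main}. It maintains a schedule $\sigma$ and a subspace $H\supseteq H_\sigma$. Every request $v\in H$ has a \textit{stock} $S_v$ of reserved pairs with sum $v$. The requests outside $H$ share a \textit{pool} $Y$. A pool is \textit{spent} once it has served $\lfloor(1-\eps)|Y|/2\rfloor$ requests.

\begin{algorithm}[h]
\caption{\emph{OnlineSolution}}\label{alg:main}
\begin{algorithmic}[1]
\State $\sigma\gets\emptyset$, $H\gets\{0\}$; all stocks are empty; there is no pool
\While{$p(A_\sigma)>\beta+\eps$}
\State Receive a request $v$
\If{$v\notin H$ and at least $\eta N$ earlier requests lie in $v+H$}\label{st:test}
\State $H\gets H+\langle v\rangle$\label{st:grow}
\EndIf
\If{$v\in H$}
\If{$S_v$ is empty}
\State Append $\Clear(H,v)$ to $\sigma$; $S_v\gets B_\sigma$
\EndIf
\State Serve $v$ by removing a pair $\{x,x+v\}$ from $S_v$\label{st:stock}
\Else
\If{there is no pool or the pool is spent}
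\State Append $\Thin$ to $\sigma$; $Y\gets B_\sigma$; $K\gets H_\sigma$
\EndIf
\State Serve $v$ by Lemma~\ref{lem:uniform}(a) for $Y$ and $K$\label{st:pool}
\EndIf
\EndWhile
\State Serve $\lfloor(1-\eps)|A_\sigma|/3\rfloor$ more requests from $A_\sigma$ by Lemma~\ref{lem:uniform}(b)\label{st:triples}
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:valid}
For every sequence of requests, all steps of Algorithm~\ref{alg:main} can be carried out, and its recovery sets are disjoint.
\end{lemma}

\begin{IEEEproof}
The sets released along a schedule are disjoint from each other and from the final reservoir. This gives disjointness.

We first check that $\sigma$ is always a schedule. Inside the loop every earlier request has been served by a pair, so there are at most $N/2$ earlier requests. Each execution of Step~\ref{st:grow} increases the number of them that lie in $H$ by at least $\eta N$. Hence $\dim H\leq d$. The subspace $H$ only grows. An operation is appended only when $p(A_\sigma)>\beta+\eps$, so by Lemma~\ref{lem:family}(c) it releases at least $\theta\eps N/2$ servers. Thus fewer than $J$ operations are ever appended.

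By the same bound, a refilled stock is a nonempty union of pairs with sum $v$. So Step~\ref{st:stock} succeeds.

By Lemma~\ref{lem:family}, each pool is $(K,\eta)$-uniform and has density at least $\rho$. While the pool is in use we have $K\subseteq H$. A request $v$ that reaches Step~\ref{st:pool} is outside $H$, and hence outside $K$. By Step~\ref{st:test}, fewer than $\eta N$ earlier requests lie in $v+H\supseteq v+K$. The pool therefore receives at most $\eta N$ requests from each coset of $K$, and Lemma~\ref{lem:uniform}(a) applies.

Finally, $p(A_\emptyset)\geq\alpha-\eps\geq\beta-\eps$, and an operation lowers the density by at most $2\eps$. So in Step~\ref{st:triples} we have $p(A_\sigma)\geq\beta-\eps\geq\rho$. Since $A_\sigma$ is $(H_\sigma,\eta)$-uniform, Lemma~\ref{lem:uniform}(b) applies.
\end{IEEEproof}

It remains to count the requests.

\begin{theorem}\label{thm:main}
Let $0<\alpha\leq1$ and $0<\eps<\beta(\alpha)/10$. For all large $s$ there is a set of at most $(\alpha+\eps)N$ vectors of $V$ that serves online at least $(\tau(\alpha)-5\eps)N$ requests, using recovery sets of size at most three. At least the first $\big(\frac{\alpha-\beta(\alpha)}2-4\eps\big)N$ requests are served by sets of size at most two. For $\alpha=1$ the simplex code is such a set.
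\end{theorem}

\begin{IEEEproof}
Run Algorithm~\ref{alg:main}, and let $p\leq\beta+\eps$ be the density of the reservoir when the loop ends. At least $(\alpha-\eps-p)N$ servers have been released. We bound the number of those that were not used.

There are at most $2^d$ nonempty stocks, each with at most $2\theta N$ servers, which gives $2\eps N$ in total. The last pool has at most $2\eps N$ servers. Every earlier pool $Y$ is spent and has at most $\eps|Y|+2$ unused servers, which gives at most $\eps N+2J$ in total. For large $s$ the three amounts add up to at most $6\eps N$.

Hence the loop serves at least $(\alpha-p-7\eps)N/2\geq(\frac{\alpha-\beta}2-4\eps)N$ requests, all by pairs. Including Step~\ref{st:triples}, the number of served requests is at least
$$\frac{(\alpha-p-7\eps)N}2+\frac{(1-\eps)pN}3-1\geq\Big(\frac\alpha2-\frac p6-4\eps\Big)N ,$$
which is at least $(\tau(\alpha)-5\eps)N$. If $\alpha=1$, then $A_\emptyset=V$, and deleting the zero column leaves the simplex code.
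\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:results}(a)--(c)]
We have $\beta(1)=\frac14$ and $\tau(1)=\frac{11}{24}$. Parts (a) and (b) therefore follow from Theorems~\ref{thm:upper} and~\ref{thm:main} by letting $\eps\to0$.

The function $\tau$ is continuous and strictly increasing, and the limit stated in (c) is $\tau^{-1}(\kappa)<1$. Theorem~\ref{thm:upper} gives $\liminf\OFB(s,k)/N\geq\tau^{-1}(\kappa)$. For any $\alpha\in(\tau^{-1}(\kappa),1]$ and all small $\eps$ we have $\tau(\alpha)-5\eps>\kappa$. Theorem~\ref{thm:main} then gives $\limsup\OFB(s,k)/N\leq\alpha+\eps$, and (c) follows.
\end{IEEEproof}

The proof also gives an efficient randomized decoder for the simplex code. It samples only the sets along the schedule that is actually used, and it runs Algorithm~\ref{alg:round} on each of the boundedly many pools and on the final reservoir. For fixed $\eps$ it takes time polynomial in $N$ and fails with probability $o(1)$.

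\section{A Construction of $\OFB\bs((h+1+o(1))k,s,k)$ Codes}\label{sec:sparse}

The codes in this section are explicit. They consist of repeated copies of the functional PIR code of~\cite[Construction~1]{Zhang}. That code was designed for equal requests, and Lemma~\ref{lem:round} shows that its repetition serves arbitrary requests online.

\begin{lemma}\label{lem:sparse}
For every integer $h\geq1$ and every $\eps>0$ there is a constant $C$ such that $\OFB(s,k)\leq(h+1+\eps)k$ whenever $k\geq C2^{s/h}$.
\end{lemma}

\begin{IEEEproof}
Let $b=\lceil s/h\rceil$ and $Q=2^b\leq2k/C$. Rows can be deleted from an online code, so it suffices to work in $(\F_2^b)^h$. For $x\in\F_2^b$ let $g_0(x)=(x,\dots,x)$. For $1\leq j\leq h$ let $g_j(x)$ have $x$ in block $j$ and zeros elsewhere. For a request $v=(v^1,\dots,v^h)$, the $Q$ sets
$$\{g_0(x),g_1(x+v^1),\dots,g_h(x+v^h)\},\qquad x\in\F_2^b,$$
partition these $(h+1)Q$ columns into recovery sets for $v$.

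Fix a small $\gamma>0$ and take $M=\lceil k/((1-\gamma)Q)\rceil$ copies of each column. The length is $m=(h+1)MQ$. Let $\pi_v$ choose one of the $Q$ sets uniformly, and then an independent uniform copy of each of its columns. For distinct servers $y,y'$,
$$\pi_v(y)=\frac1{MQ}=\frac{h+1}m,\qquad\pi_v(y,y')\leq\frac1{M^2Q}.$$
Hence every sequence of at most $k$ requests is $(\gamma,1/M)$-admissible. There are at most $Q^h\leq m^h$ different requests, and $m\geq M\geq C/2$. For large $C$, Lemma~\ref{lem:round} applies with $r=D=h+1$. Finally,
$$m\leq(h+1)\Big(\frac1{1-\gamma}+\frac2C\Big)k\leq(h+1+\eps)k$$
if $\gamma$ is small and $C$ is large.
\end{IEEEproof}

The matching lower bounds are counting arguments of the kind used in~\cite{Zhang}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:results}(d),(e)]
Let $n=\OFB(s,k)$.

(d) Lemma~\ref{lem:sparse} gives $n\leq(h+1+o(1))k$. A code of length $n$ has at most $n^h$ nonempty sets of at most $h$ servers. So some request has at most $n^h/(N-1)=o(k)$ recovery sets of size at most $h$. Serving it $k$ times takes at least $(h+1)(k-o(k))$ servers.

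(e) Every request has $k$ disjoint recovery sets, and so it has one of size at most $n/k$. Therefore
$$2^s\leq\sum_{i\leq n/k}\binom ni\leq k^{n/k}\Big(1+\frac1k\Big)^n\leq(ek)^{n/k},$$
which gives $n\geq ks/\log(ek)$.

For the upper bound fix $h$, take $C$ from Lemma~\ref{lem:sparse} with $\eps=1$, and put $s'=\lfloor h\log(k/C)\rfloor$. Split the $s$ coordinates into $\lceil s/s'\rceil$ blocks of size at most $s'$, and use a separate online code of length at most $(h+2)k$ for each block. A request is served by the union of the recovery sets of its nonzero blocks. Since $k\to\infty$ and $s'=o(s)$,
$$n\leq\Big\lceil\frac s{s'}\Big\rceil(h+2)k=\Big(1+\frac2h+o(1)\Big)\frac{ks}{\log k}.$$
As $h$ is arbitrary, the result follows.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

We proved that the Hamming WOM code guarantees $(\frac{11}{24}+o(1))2^s$ writes and is asymptotically optimal among linear WOM codes of its length. Equivalently, the simplex code serves online asymptotically eleven twelfths of the $2^{s-1}$ functional requests that it serves offline. With recovery sets of size at most two the fraction is three quarters.

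Theorem~\ref{thm:results} does not give the asymptotic value of $\OFB(s,k)$ for bounded $k$, for $k=\Theta(2^{s/h})$ with $h\geq2$, or for $\frac{11}{24}2^s\leq k=O(2^s)$. Codes longer than $2^s$ must repeat columns, and Lemma~\ref{lem:invariant} does not cover them. The order of the error term in $W(s)$ is also open. So is the corresponding threshold in the asynchronous model of~\cite{RST}, where servers become free again after their request has been completed.

\end{document}
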